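# Warm Fibres on the Steep Side

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fibre inflation needs a super-Planckian displacement of a Kähler modulus. Chakraborty and Ramos showed that warm inflation can lower it to $2.2\,M_{\rm Pl}$, at the price of raising the loop parameter $R$ by several orders of magnitude, and suggested that $R\gtrsim1$ would make it sub-Planckian. We study this question analytically for their four potentials, at leading order in slow roll. With cubic dissipation, a sub-Planckian trajectory on the plateau side of the minimum has $n_s>0.99$ for every $R$. The opposite, steep side behaves differently. There the original fibre potential, with the same dissipation coefficient and $R$ as small as in cold inflation, gives $n_s=0.974$ for a total field range of $0.75\,M_{\rm Pl}$ and $n_s=0.965$ for $0.85\,M_{\rm Pl}$, with dissipation ratio $Q\simeq300$. This works for the two potentials with a Kaluza–Klein loop wall. It extends to the other two if the dissipation also falls with the fibre volume. As in the earlier work, the dissipation coefficient is a phenomenological input.

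**Keywords:** fibre inflation, warm inflation, field range

## 1 Introduction

Inflation is sensitive to Planck-scale physics, which makes string compactifications a natural place to build it. Fibre inflation (FI) [1] is one of the best studied type IIB examples. Its inflaton is a Kähler modulus that is flat at leading order and is lifted by loop and higher-derivative corrections [1–4].

A persistent difficulty is the field range. In cold inflation the modulus travels $5$–$8\,M_{\rm Pl}$, and the Kähler cone often leaves less room than that [5]. Assisted FI shares the distance among several moduli, but the total remains super-Planckian [6].

Warm inflation (WI) [7] shortens the range by adding friction. Sub-Planckian examples are known for hybrid and runaway potentials [8,9], for brane inflation [10] and for a holographic bath [11]. Chakraborty and Ramos [12] studied WI with four FI potentials and dissipation coefficients $\Upsilon\propto T$ and $\Upsilon\propto T^3$. With the cold-inflation values of the loop parameters, they found agreement with the data only for $Q\lesssim10^{-4}$. Raising these parameters to $0.06$–$0.1$ gave $Q\le20$ and $\Delta\phi\ge2.16\,M_{\rm Pl}$. They left open whether strong dissipation, a sub-Planckian range, a red tilt and perturbative string parameters can be obtained together.

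We show that they can. Ref. [12] considered trajectories starting at large fibre volume, on the plateau side of the minimum. We prove that with cubic dissipation no choice of loop parameters makes a sub-Planckian range viable there. We then start at small fibre volume, on the exponential wall.

Two known facts suggest this choice. With strong cubic dissipation, a quadratic potential gives a blue spectrum [8,13], while a pure exponential gives one that is too red [14]. The wall interpolates between the two. We find that the Kaluza–Klein (KK) loop term is steep enough for the observed tilt to be reached within one Planck unit of the vacuum. Cold models that roll from small fibre volume also exist [15], but they need a plateau on that side.

We set $M_{\rm Pl}=1$. We define $\Delta\phi$ as the full distance from Hubble exit of the pivot scale to the vacuum. In our examples this is about 6% longer than the distance to the end of inflation, which is what ref. [12] quotes. All new numbers come from evaluating the formulae given here. The one input from numerical work is the published dependence of the WI spectrum on $Q$.

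Section 2 recalls FI, and section 3 bounds the shapes of the four potentials. Section 4 sets up WI. Section 5 contains the main results, and section 6 concludes. Appendix A estimates the next order in slow roll.

## 2 A brief review of fibre inflation

The large volume scenario fixes the overall volume $\mathcal V$ of a K3-fibred Calabi–Yau manifold and leaves the fibre volume $\tau_f$ flat. In the original model [1], KK and winding loops generate

$$
V=\text{const}+\frac{g_s}{8\pi}\frac{W_0^2}{\mathcal V^2}\left(\frac{A}{\tau_f^2}-\frac{B}{\mathcal V\sqrt{\tau_f}}+\frac{C\tau_f}{\mathcal V^2}\right),
\tag{2.1}
$$

where $A=(g_sC_1^{KK})^2$, $B=4\alpha C^W$ and $C=2(\alpha g_sC_2^{KK})^2$. The canonical field is defined by $\tau_f=\langle\tau_f\rangle e^{2\phi/\sqrt3}$. The relative size of the last term is $R=16AC/B^2\propto g_s^4$. For small $R$,

$$
\langle\tau_f\rangle=\left(\frac{4A\mathcal V}{B}\right)^{2/3},\qquad 
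V_0=\frac{g_s}{8\pi}\frac{W_0^2A}{\mathcal V^2\langle\tau_f\rangle^2}
\tag{2.2}
$$

give the position of the minimum and the scale of the potential.

## 3 Four types of fibre inflation

### 3.1 A common form

With $Y=\phi/\sqrt3$, the potentials of ref. [12] are the following, up to a constant that makes the minimum Minkowski.

| Type | $V/V_0$ | $m$ |
|---|---|---|
| I [1] | $e^{-4Y}-4e^{-Y}+Re^{2Y}$ | 4 |
| II [2] | $e^{-2Y}-2e^{-Y}+Re^{Y}$ | 2 |
| III [3] | $e^{-4Y}-4e^{-Y}+R_1e^{2Y}+R_2e^{Y}$ | 4 |
| IV [4] | $R_0e^{-2Y}-e^{-Y}+R_1e^{Y}+R_2e^{2Y}$ | 2 |

We allow any $R,R_1,R_2\ge0$ and $R_0>0$. In each case $dV/dY$ has one negative term, proportional to $e^{-mY}$. Its positive terms are proportional to $e^{jY}$ with $j\in\{-1,1,2\}$. Thus $e^{mY}dV/dY$ is increasing, and the minimum $Y_0$ is unique.

Define $x=|Y-Y_0|$, $t=e^x$ and $I_k=(t^k-1)/k$. All four potentials then take the form

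$$
V=\Lambda\sum_jw_j\,(I_j-I_{-m})\quad(Y>Y_0),\qquad
V=\Lambda\sum_jw_j\,(I_m-I_{-j})\quad(Y<Y_0),
\tag{3.1}
$$

with $\Lambda>0$, $w_j\ge0$ and $\sum_jw_j=1$. We call the first branch the *plateau side* and the second the *wall*. A range $\Delta\phi\le1$ means $x_*\le x_1\equiv1/\sqrt3$, where a star denotes Hubble exit.

The loop parameters enter through $\omega=w_1+w_2$. The cold-inflation values used in ref. [12] give $\omega\le2\times10^{-4}$. At $\omega=0$ the wall is

$$
V\propto t^4-4t+3\quad(m=4),\qquad V\propto(t-1)^2\quad(m=2).
\tag{3.2}
$$

From now on a prime denotes $d/dx$. On the wall, turning on $\omega$ increases $V'/\Lambda$ by at most $\omega(t-t^{-2})\le3\omega(t^m-t)$. It increases $V''/\Lambda$ by at most $\omega(t+2t^{-2})\le3\omega(mt^m-t)$. Hence $V$, $V'$ and $V''$ each change by a factor between $1$ and $1+3\omega$.

### 3.2 Bounds on the shape

The tilt will be controlled by

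$$
\kappa=\frac{VV''}{V'^2}=\frac{\eta_V}{2\epsilon_V},\qquad \ell=\frac{V}{V'},\qquad \epsilon_V=\frac1{6\ell^2}.
\tag{3.3}
$$

**Lemma.** *Let $0<x\le x_1$. For all weights $w_j$:*

1. *On the plateau side, $\kappa\le\cosh2x/(1+\cosh2x)<0.636$ and $\epsilon_V>0.78$.*
2. *On the wall with $m=2$, $\kappa\le1-\tfrac12e^{-x}<0.7194$ and $\epsilon_V>2.45$.*
3. *On the wall with either $m$, $\kappa\le1$.*

*Proof.* Suppose that positive numbers $\ell_0,b_0$ satisfy

$$
V/\ell_0+V''/b_0-2V'\le0 .
\tag{3.4}
$$

With $X=\ell/\ell_0$, this gives $\kappa/(\ell_0b_0)\le X(2-X)\le1$. Condition (3.4) is linear in $V$, so it suffices to check it on each term of (3.1). Its left side evaluated on $I_k$ is

$$
E_k=\frac{t^k-1}{k\ell_0}+\frac{kt^k}{b_0}-2t^k .
$$

For part 1 we need $E_j\le E_{-m}$. Take $\ell_0=\frac12\tanh x$ and $b_0=2\coth2x$, whose product is the stated bound. Substitution gives $E_2=E_{-2}$ and

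$$
E_2-E_{-1}=\frac{(t-1)^2\,[\,t^2(1+t)(5-2t)+3t-1\,]}{2t(t+1)(t^4+1)},\qquad
E_{-4}-E_{-2}=\frac{(1-q)^2(q^2+4q-1)}{2(1+q^2)},
$$

where $q=t^{-2}$. The difference $E_2-E_1$ is the first expression with $t\to1/t$. The square bracket is positive on $[1/3,5/2]$, and $q^2+4q-1>0$ for $q>\sqrt5-2$. Since $1<t<1.79$, all three differences are positive. Hence $E_j\le E_2=E_{-2}\le E_{-4}$.

For part 2 we need $E_2\le E_{-j}$. Take $\ell_0=(t-1)/2t$ and $b_0=(2t-1)/(t-1)$. Then $E_1=E_2$ and

$$
E_{-1}-E_2=\frac{(t-1)^2(3-t)}{t(2t-1)}>0,\qquad 
E_{-2}-E_2=\frac{(t-1)^2(4+t-t^2)}{t^2(2t-1)}>0 .
$$

For part 3, write $V'=\Lambda t^m\big(1-\sum_jw_je^{-(m+j)x}\big)$. The bracket is positive and concave, so $V''/V'$ decreases with $x$. Therefore $(V''/V')\,V\le\int_0^xV''\,d\tilde x=V'$.

Finally, $\ell'=1-\kappa\ge0$. So $\ell$ is at most its value at $x_1$, which is at most the largest such value among the single terms of (3.1). This is $0.462$ on the plateau side ($m=4$, $j=-1$) and $0.2604$ on the $m=2$ wall ($j=2$). The bounds on $\epsilon_V$ follow. ∎

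The bounds on $\kappa$ in parts 1 and 2 are sharp. The first is approached by type IV as $w_2\to1$, and the second is attained at $\omega=0$.

## 4 WI setup

### 4.1 Background dynamics

The slow-roll equations are

$$
3H(1+Q)\dot\phi=-V_{,\phi},\qquad C_RT^4=\tfrac34Q\dot\phi^2,\qquad 3H^2=V,
\tag{4.1}
$$

with $Q=\Upsilon/3H$ and $C_R=\pi^2g_*/30$. We take $g_*=106.75$. Inflation ends when $\epsilon=\epsilon_V/(1+Q)$ reaches one. We consider

$$
\Upsilon=\tilde C\,T^3,\qquad \tilde C=C_\Upsilon\left(\tau_f/\langle\tau_f\rangle\right)^{-p}.
\tag{4.2}
$$

The case $p=0$ is the cubic coefficient of ref. [12]. We use $p>0$ only on the wall, where $\tilde C=C_\Upsilon e^{2px}$, and we write $g=d\ln\tilde C/d\ln V=2p\ell$.

Eliminating $T$ and $\dot\phi$ gives $Q(1+Q)^6\propto\tilde C^4V'^6/V^5$. Let $n$ be the number of e-folds left before inflation ends. Since $d\ln V/dn=2\epsilon$ and $d\ln V'/dn=2\epsilon\kappa$,

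$$
\frac{d\ln Q}{dn}=2\epsilon\,(6\kappa-5+4g)\,\frac{1+Q}{1+7Q},
\tag{4.3}
$$

$$
\frac{d}{dn}\frac1\epsilon=4(1-\kappa)+2(6\kappa-5+4g)\,\frac{Q}{1+7Q}.
\tag{4.4}
$$

For $Q\gg1$ the e-folds can be integrated. We have $dn/dx=1/(2\epsilon\ell)\propto v(x)$, with $v=(\tilde C^4V^2/V')^{1/7}$. Hence

$$
\epsilon_*=\frac{h(x_*)}{N_*+h(x_{\rm end})},\qquad 
h(x)=\frac1{2\ell(x)}\int_0^x\frac{v(\tilde x)}{v(x)}\,d\tilde x .
\tag{4.5}
$$

Inflation ends close to the minimum, where $v\propto x^{3/7}$, so $h(x_{\rm end})\simeq0.7$.

### 4.2 Perturbation spectrum and observational quantities

For $T\gg H$ and $Q\gtrsim1$ the spectrum is thermal. Using (4.1) and (4.2),

$$
P_{\mathcal R}=\frac{H^3T}{4\pi^2\dot\phi^2}F(Q)
=\frac{3\,QF(Q)}{16\pi^2C_R}\left(\frac HT\right)^3
=\frac{\tilde C\,H^2F(Q)}{16\pi^2C_R}.
\tag{4.6}
$$

At large $Q$, $F\simeq\sqrt{3\pi Q}\,G(Q)$ in terms of the usual growth function $G$. The field dependence of $\Upsilon$ enters the perturbation equations only at order $\epsilon$, so $F$ does not depend on $p$ at leading order.

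Let $s=d\ln F/d\ln Q$. Mirbabayi and Gruzinov solved the perturbation equations for $0.01\le3Q\le1000$. Their function $F_2$ is related to ours by $F=12QF_2(3Q)$. Their separate fits for the amplitude and the slope, eqs. (47) and (59) of ref. [13], reduce to

$$
F\simeq3.2\times10^{-4}\,Q^7\quad(Q\gtrsim100),\qquad 
s\simeq1+\tfrac65\left[\ln\left(\tfrac32+3Q\right)-1\right]\quad(Q\gtrsim5).
\tag{4.7}
$$

The asymptotic slope is $s\to19/2$ [16]. For the general statements below we adopt only the following properties, on the basis of these results:

$$
s\ge5\ \ (Q\ge30),\qquad s\ge6.5\ \ (Q\ge90),\qquad s\le10 .
\tag{4.8}
$$

The last form of (4.6) and eq. (4.3) give

$$
1-n_s=2\epsilon\left[1+g+s\,(6\kappa-5+4g)\,\frac{1+Q}{1+7Q}\right].
\tag{4.9}
$$

For $g=0$, $Q\gg1$ and $s=19/2$, this is the formula of ref. [8].

As a check, insert the values of $\epsilon_V$, $\eta_V$ and $Q$ from the four strong-regime examples of ref. [12] into (4.7) and (4.9). We obtain $n_s=0.969,\,0.976,\,0.969,\,0.969$. Their numerical values are $0.966,\,0.975,\,0.967,\,0.968$.

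Entropy conservation after inflation gives $e^{N_*}=(43/11g_*)^{1/3}\,T_0H_*/(k_*T_{\rm end})$. The temperature changes little during inflation, so for $k_*=0.05\,{\rm Mpc}^{-1}$,

$$
N_*\simeq60.8-\ln(T_*/H_*),
\tag{4.10}
$$

to about one e-fold. This reproduces the same four examples to within $0.4$.

We compare with $n_s=0.965\pm0.004$ from Planck [17] and $n_s=0.974\pm0.003$ from ACT [18].

## 5 Predictions from the two sides

### 5.1 Where a sub-Planckian range fails

**Result 1.** *Let $\Upsilon=C_\Upsilon T^3$, $\Delta\phi\le1$ and $N_*\ge40$. Given (4.8), for all values of the loop parameters:*

- *on the plateau side, all four types have $n_s>0.993$;*
- *on the wall, types II and IV have $n_s>0.980$.*

*Derivation.* By the Lemma, $\kappa\le\bar\kappa<5/6$ along the whole trajectory, with $\bar\kappa=0.636$ in the first case and $0.7194$ in the second. Since $Q/(1+7Q)<1/7$, eq. (4.4) gives

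$$
\frac1{\epsilon_*}\ge1+\frac27(9-8\bar\kappa)N_* .
\tag{5.1}
$$

Since $(1+Q)/(1+7Q)>1/7$, eq. (4.9) then gives

$$
1-n_s\le\max\left\{0,\ \frac{7-(5-6\bar\kappa)\,s}{\frac72+(9-8\bar\kappa)N_*}\right\}.
\tag{5.2}
$$

It remains to bound $s$, for which we use $1+Q_*=\epsilon_{V*}/\epsilon_*$.

On the plateau side, the Lemma and (5.1) give $Q_*>34$. Hence $s\ge5$ and $1-n_s\le1.08/159.9<0.007$.

On the $m=2$ wall they give $Q_*>92$. Hence $s\ge6.5$ and $1-n_s\le2.56/133.2<0.020$. ∎

The first bound lies more than $6\sigma$ above the ACT value. The second lies $2\sigma$ above ACT and more than $3\sigma$ above Planck.

Lowering $N_*$ does not help on the plateau side. By (4.6) and (4.10), $N_*<40$ requires $Q_*\gg90$, and the numerator in (5.2) is then negative. Increasing $R$ therefore cannot produce a viable sub-Planckian model there.

Linear dissipation also fails in the strong regime. For $\Upsilon\propto T$ one has $T/H\propto Q$ and $Q^3(1+Q)^2\propto V'^2/V^3$. The Lemma gives $\kappa<3/2$ for $x\le x_1$ on both sides, so $Q$ grows with time. The middle form of (4.6) gives $P_{\mathcal R}\propto F/Q^2$, so the spectrum is blue whenever $s>2$. The standard fit for this case, $G=1+0.335\,Q^{1.364}+0.0185\,Q^{2.315}$ [19], has $s>2$ for all $Q\ge10$.

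### 5.2 Sub-Planckian inflation on the wall

Result 1 leaves open the wall of types I and III. There, at $\omega=0$,

$$
\kappa=\frac{(t^2+2t+3)(4t^3-1)}{4t\,(t^2+t+1)^2}.
\tag{5.3}
$$

This equals $1/2$ at the minimum and $0.8328$ at $x_1$. The latter is very close to $5/6$, where the growth function drops out of (4.9) for $p=0$. The tilt at $\Delta\phi=1$ is therefore red and almost independent of $G(Q)$.

**Result 2.** *Let $\omega\le2\times10^{-4}$ and $40\le N_*\le47$. Take types I or III with any $p\ge0$, or types II or IV with any $p\ge1/2$. Given (4.8), for every $n_s\in[0.96,1)$ there are $V_0$, $C_\Upsilon$ and a trajectory on the wall with that tilt, the observed amplitude, $Q_*\gg1$ and $\Delta\phi<1$.*

*Derivation.* Choose $x_*\in(0,x_1]$ and fix $Q_*$ by (4.5). At fixed $x_*$, $Q_*$ depends on $C_\Upsilon^4V_0$, while $P_{\mathcal R}\propto C_\Upsilon V_0F(Q_*)$. The two constants can therefore be chosen to give this $Q_*$ and $P_{\mathcal R}=2.1\times10^{-9}$.

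The tilt is now a continuous function of $x_*$:

$$
1-n_s=\frac{2h\,\mathcal B}{N_*+h(x_{\rm end})},\qquad 
\mathcal B=1+g+\frac s7\,(6\kappa-5+4g).
\tag{5.4}
$$

We first set $\omega=0$. The function $v$ is increasing, so $h\le x/2\ell$. This implies $1+Q_*\ge N_*/(3\ell x_*)$, and hence $Q_*>100$ for all $x_*\le x_1$. Thus $6.5\le s\le10$.

As $x_*\to0$, we have $\kappa\to1/2$ and $g\to0$. Then $\mathcal B\to1-2s/7<0$, so $n_s>1$. It remains to show that $n_s<0.96$ at $x_1$.

If $xv'/v\le\gamma$ on $(0,x_1]$, then $v(x)/v(x_1)\ge(x/x_1)^\gamma$. Consequently

$$
h(x_1)\ge\frac{x_1}{2\ell(x_1)(1+\gamma)} .
\tag{5.5}
$$

*Case $m=4$.* From (3.2),

$$
7\,\frac{v'}{v}=\frac{3t}{t-1}+\frac{4t(t+1)}{t^2+2t+3}-1-\frac{t(2t+1)}{t^2+t+1}+8p .
$$

The product $3xt/(t-1)$ increases with $x$ and is at most $3.949$. The second term increases and is at most $2.036$. The last fraction is at least one. So we may take $\gamma=0.568+0.66p$.

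At $x_1$ we have $\ell=0.1793$ and $6\kappa-5=-0.0034$. Therefore

$$
h\mathcal B\ge1.61\,\frac{0.995+1.69p}{1.568+0.66p}>1.01\qquad(p\ge0).
$$

*Case $m=2$.* Here $7v'/v=3t/(t-1)-1+8p$, and $x[3t/(t-1)-1]$ increases to $3.372$ at $x_1$. So we may take $\gamma=0.482+0.66p$.

At $x_1$ we have $\ell=0.2193$ and $6\kappa-5=-0.6841$. For $p\ge1/2$ the coefficient of $s$ in $\mathcal B$ is positive. Using $s\ge6.5$,

$$
h\mathcal B\ge1.316\,\frac{0.364+2.06p}{1.482+0.66p}>1.01\qquad(p\ge\tfrac12).
$$

In both cases $1-n_s>2.02/48>0.042$ at $x_1$. By section 3.1, restoring $\omega\le2\times10^{-4}$ changes this lower bound by about 1%. The $1/Q$ corrections are of the same size or smaller. Hence $n_s<0.96$ at $x_1$, and the intermediate value theorem gives the result. ∎

### 5.3 Benchmarks

Result 2 treats $N_*$ as given. We now also impose (4.10). Equations (4.6) and (4.7), with $\rho_r\simeq\epsilon V/2$, give

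$$
\frac{T_*}{H_*}=4.37\,Q_*^{8/3},\qquad 
T_*=\frac{H_*}{T_*}\sqrt{\frac{3\epsilon_*}{2C_R}},\qquad 
r=\frac{2H_*^2}{\pi^2P_{\mathcal R}} .
\tag{5.6}
$$

We evaluate $h$ by integrating the following expansions term by term:

$$
v\propto x^{3/7}\exp\left(\tfrac5{42}x+\tfrac{25}{504}x^2+\tfrac1{81}x^3+\dots\right)\qquad(m=4,\ p=0),
$$

$$
v\propto x^{3/7}\exp\left(\tfrac9{14}x+\tfrac1{56}x^2+\dots\right)\qquad(m=2,\ p=\tfrac12).
$$

For each $\Delta\phi$, eqs. (4.5), (4.10) and (5.6) then fix $N_*$ and $Q_*$. The running $\alpha_s$ follows by differentiating (4.9).

| | A | B | C | Ref. [12], shortest range |
|---|---|---|---|---|
| Type | I, III | I, III | II, IV | III |
| Side | wall | wall | wall | plateau |
| $p$ | 0 | 0 | 1/2 | 0 |
| Loop parameters | cold values | cold values | cold values | $R_1=0.1$ |
| $\Delta\phi$ | **0.75** | **0.85** | **0.75** | 2.20 |
| $\kappa_*$ | 0.775 | 0.800 | 0.676 | 0.92 |
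| $\epsilon_{V*}$ | 7.30 | 6.24 | 5.40 | 0.24 |
| $h(x_*)$ | 0.976 | 1.018 | 0.770 | – |
| $N_*$ | 43.8 | 44.3 | 44.0 | 51.0 |
| $Q_*$ | 332 | 275 | 312 | 20 |
| $T_*/H_*$ | $2.3\times10^7$ | $1.4\times10^7$ | $2.0\times10^7$ | $1.5\times10^4$ |
| $V_*^{1/4}$ | $1.0\times10^{-8}$ | $1.7\times10^{-8}$ | $1.1\times10^{-8}$ | $1.3\times10^{-5}$ |
| $C_\Upsilon$ | $2.5\times10^{13}$ | $1.2\times10^{13}$ | $1.6\times10^{13}$ | $1.9\times10^9$ |
| $n_s$ | **0.974** | **0.965** | **0.969** | 0.967 |
| $\alpha_s$ | $5\times10^{-4}$ | $3\times10^{-4}$ | $2\times10^{-4}$ | $2.7\times10^{-3}$ |
| $r$ | $3\times10^{-25}$ | $2\times10^{-24}$ | $5\times10^{-25}$ | $9\times10^{-13}$ |

*Table 1. Three solutions on the wall, compared with the shortest trajectory of ref. [12]. All ranges are measured to the vacuum.*

All three solutions lie within the range of $Q$ covered by ref. [13]. They depend only weakly on the fits:

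- Changing $s$ by one unit moves $n_s$ by about $0.002$ or less.
- Changing $F$ by a factor of 30 moves $N_*$ by about one and $n_s$ by about $0.001$ or less.

Appendix A estimates the next slow-roll order for A and B as a shift in $n_s$ of at most about $0.003$. For comparison, the same family gives $n_s=0.953$ at $\Delta\phi=1$. None of these shifts brings the solutions near the Planck range.

### 5.4 String parameters

For benchmark A of type I, $V_0=4.0\times10^{-33}$. Take

$$
g_s=0.05,\qquad W_0=10,\qquad \alpha=C_1^{KK}=C_2^{KK}=C^W=1 .
$$

Equation (2.2) becomes $V_0=1.47\,\mathcal V^{-10/3}$, and we find

$$
\mathcal V\simeq6\times10^9,\qquad \langle\tau_f\rangle\simeq6\times10^4,\qquad R\simeq1.3\times10^{-5}.
$$

Reducing $C_2^{KK}$ lowers $R$ further without affecting inflation.

The fibre volume is $2.5\times10^4$ at Hubble exit, so it changes by a factor of only $2.4$. In cold FI the corresponding factor is about $10^3$.

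The relevant scales are $m_{3/2}=\sqrt{g_s/8\pi}\,W_0/\mathcal V$, $M_s=g_s^{1/4}\sqrt{\pi/\mathcal V}$ and the lightest KK scale, $M_{KK}\sim\sqrt{\pi\tau_f}/\mathcal V$, which belongs to the base. At Hubble exit they are ordered as

| $H$ | $m_{3/2}$ | $T$ | $M_{KK}$ | $M_s$ |
|---|---|---|---|---|
| $6\times10^{-17}$ | $8\times10^{-11}$ | $1.3\times10^{-9}$ | $5\times10^{-8}$ | $1\times10^{-5}$ |

The inflationary energy is also suppressed relative to the terms that fix the volume, parametrically by $\mathcal V^{-1/3}\simeq6\times10^{-4}$. The solution thus lies at weak coupling and large volume, within the four-dimensional description.

## 6 Conclusion

We have shown that warm FI can combine strong dissipation, a sub-Planckian range, the observed tilt and small loop parameters. With the potentials and cubic dissipation of ref. [12], the range falls from $2.2$ to $0.75$–$0.85\,M_{\rm Pl}$, and the loop parameters return to their cold values.

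We have also identified where this is possible. For $\Upsilon\propto T^3$ and $N_*\ge40$, a sub-Planckian trajectory with $n_s\le0.98$ must lie on the wall of a type-I or type-III potential. The plateau side is excluded for every $R$. A factor $\tau_f^{-p}$ in $\Upsilon$, with $p\ge1/2$, admits types II and IV as well. The benchmarks have a small positive running and unobservable tensor modes.

These results hold at leading order in slow roll and rely on the published behaviour (4.8) of the spectrum. Like ref. [12], we have assumed the form of $\Upsilon$ and neglected thermal corrections to $V$.

The shorter range has a cost, namely a larger $C_\Upsilon$. Writing $\Upsilon=T^3/f^2$, we need $f\simeq(5$–$7)\times10^{11}$ GeV, far stronger than a gravitational coupling. We have not derived such a coupling from a brane configuration, and doing so is the main open problem. The same microphysics would determine the late decay of the modulus. Non-Gaussianity, computed for cubic dissipation in ref. [13], offers the most direct observational test.

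## Appendix A: The next order in slow roll

Because $F$ grows as a high power of $Q$, slow-roll corrections could have large coefficients. We estimate them for $p=0$ and $Q\to\infty$ by matching two stages of the evolution, in the manner of ref. [16]. Results 1 and 2 do not use this appendix.

Let $D=d/dN$, where $N=\ln a$, and define

$$
\theta=-D\ln T,\qquad \epsilon_2=D\ln\epsilon,\qquad \sigma=\epsilon+\epsilon_2,\qquad \nu=1-\epsilon,\qquad z=k/aH .
$$

At first order, $\epsilon$, $\theta$ and $\epsilon_2$ can be treated as constants in the coefficients. In comoving gauge, set $u=H\delta\phi/\dot\phi$ and $\Theta=\delta T/T$, and write the Newtonian potential as $\epsilon\psi$.

**Late stage.** For $z^2\ll Q$, the field equation and Poisson's equation are

$$
Du+4\Theta+(3+\epsilon)u=0,\qquad z^2\psi=-3[\Theta-(1-\theta)u].
$$

The curvature perturbation and the Euler equation are

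$$
\mathcal R=(D+1+\sigma)\psi,\qquad D\mathcal R=\Theta+3(1-\theta)u .
$$

Eliminate $u$ and $\Theta$, and put $\xi=z^2/12\nu^2$ and $\vartheta=\xi\,d/d\xi$. This gives

$$
\vartheta(\vartheta-c_1)(\vartheta-c_2)\psi+\xi(\vartheta+c_3)\psi=0,
$$

$$
2\nu\,(c_1,c_2,c_3)=(7+\epsilon-4\theta,\ 1+\sigma,\ 11-3\epsilon-12\theta).
$$

The non-oscillating solution is the Mellin–Barnes integral of $\Gamma(-y)\Gamma(c_1-y)\Gamma(c_2-y)\Gamma(c_3+y)\,\xi^y$. Its residues at $y=0$ and $y=-c_3$ give, at large $\xi$,

$$
u\simeq\frac{\nu^2K}{1-\theta}\,\psi(0)\,\xi^{1-c_3},\qquad 
K=\frac{\Gamma(c_1+c_3)\Gamma(c_2+c_3)}{\Gamma(c_1)\Gamma(c_2)} .
$$

**Early stage.** For $z^2\sim Q$, pressure perturbations cancel and

$$
Du=\left(9-\epsilon-12\theta-\frac{z^2}{3Q}\right)u+\text{noise}.
$$

The noise adds power $Sz^3$ per e-fold, where $S=(H/T)^3/[4\pi^2C_R(1-\theta)]$. Integrating over the time of emission and matching to the late stage gives

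$$
P_{\mathcal R}=S_*\,\frac{(1+\sigma)^2(1-\theta)^2}{\nu^4K^2}\,(12\nu^2)^{2-2c_3}\,\frac{\Gamma(\beta)\,(3Q_*\nu_1)^\beta}{2\nu_1},
\tag{A.1}
$$

with $2\nu_1=2-\epsilon-3\theta$ and $2\nu_1\beta=21-2\epsilon-27\theta$. At zeroth order $\beta=21/2$, which reproduces $s=19/2$.

**Size of the correction.** At a given field value, the background is also corrected, by $\delta\ln H=\epsilon/4$ and $\delta\ln T=(\theta-\epsilon/4)/7$. Including this and expanding (A.1), with $L=\ln3Q$,

$$
\delta\ln P_{\mathcal R}=(4.25L-40.1)\,\epsilon+(2.25L+74.1)\,\theta-1.67\,\epsilon_2 .
$$

Now use $\theta=(4\kappa-1)\epsilon/7$ and $\epsilon_2=2(9-8\kappa)\epsilon/7$. For $Q\simeq300$ this gives $\delta\ln P_{\mathcal R}\simeq(55\kappa-28)\,\epsilon$.

Differentiating along trajectories A and B gives $\delta n_s\simeq4\epsilon^2\simeq0.002$. The remaining second-order terms are of size $\epsilon(1-n_s)\lesssim0.001$. Since this applies an asymptotic formula at finite $Q$, it is an estimate rather than a bound.
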